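\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\var}{\text{-}\mathrm{var}}

\begin{document}

\title{Weak geometric rough paths in Banach space:\\
polygonal approximation and a sharp Rashevskii--Chow theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every weak geometric $p$-rough path, in any Banach space and for any admissible tensor norms, is a uniform limit of signatures of polygonal paths with bounded $p$-variation. It is therefore a geometric $q$-rough path for every $q>p$. For non-integer $p$ the $p$-variation norms converge. We also determine how the cost of the Rashevskii--Chow theorem grows with the dimension. In particular, on the free step-$N$ nilpotent group over Euclidean $\R^d$, the best constant comparing the Carnot--Carath\'eodory norm with the homogeneous tensor norm has order $d^{(N^2-1)/(2N)}$. In infinite dimension, the Rashevskii--Chow theorem at step $N$ holds for geometric $N$-rough paths and fails for every smaller roughness.
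\end{abstract}

\section{Introduction}

There are two natural classes of rough paths that obey the ordinary rules of calculus. Geometric $p$-rough paths are limits of signatures of bounded variation paths, and they are the signals in the universal limit theorem of Lyons \cite{Lyons98,LCL}. Weak geometric $p$-rough paths are the paths of finite $p$-variation in the free nilpotent group. Membership of the second class can be checked directly, while membership of the first allows theorems about ordinary differential equations to be passed to the limit. Friz and Victoir \cite{FVnote,FV} proved that in finite dimension the two classes almost coincide. By interpolating with sub-Riemannian geodesics, they approximate every weak geometric $p$-rough path by bounded variation paths with uniformly bounded $p$-variation. Their treatment of rough differential equations is built on this result.

Geodesic interpolation relies on the theorem of Rashevskii and Chow \cite{Rashevskii,Chow}, in the form that the Carnot--Carath\'eodory norm is equivalent to the homogeneous tensor norm. This equivalence breaks down in Banach space. For that reason Lyons and Yang \cite{LY} gave a separate proof of the universal limit theorem for weak geometric rough paths, and Cass, Driver, Lim and Litterer \cite{CDLL} gave a separate treatment of their integration. The same obstacle is noted in the recent work \cite{CKM}. Grong, Nilssen and Schmeding \cite{GNS} obtained the approximation theorem for $2<p<3$ in Hilbert space with Schatten norms, and gave sufficient conditions for other Banach spaces in that range of $p$. To our knowledge it has remained open for general Banach spaces, and for $p\ge3$ even in Hilbert space. A second question is how badly the Rashevskii--Chow theorem fails, and what replaces it. Its known infinite dimensional versions give approximate controllability \cite{KSM,KL}, or exact controllability under stronger hypotheses \cite{Arguillere}.

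We avoid geodesics in the infinite dimensional group. We first damp the oscillations of the rough path slowly over many dyadic scales, and restore Chen's identity at each scale as in the construction of Lyons and Victoir \cite{LV}. (For a linear relative of this damping, see Kalton \cite{Kalton}.) The outcome is made of finitely many one-parameter subgroups, the paths underlying the method of \cite{CG,BGLY,LY}, and a small perturbation moves it into a finite dimensional group. There we produce Lie brackets by fast oscillations, as Sussmann and Liu do \cite{Liu}. For integer $p$ a single frequency does not suffice, and we spread the top bracket over many widely separated frequencies. Our lower bounds come from an entropy estimate for the set of signatures. It combines Maurey's empirical method \cite{Pisier} with a group version of the carried error in Sigma--Delta quantization \cite{DD}. The matching upper bounds use nested commutators and the composition trick of Suzuki and Yoshida \cite{Suzuki,Yoshida}.

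We prove the approximation theorem for every Banach space, every family of admissible tensor norms and every $p>1$. For non-integer $p$ it loses nothing in the norm, whereas the finite dimensional geodesic estimate carries a factor $3^{1-1/p}$. As a consequence we characterize the geometric $p$-rough paths among the weak geometric ones. We then find the exact power of the dimension in the least $p$-variation needed to realize a given step-$N$ signature over $\ell^r_d$, for all $1\le p\le N$ and $1\le r\le2$. The value for $\ell^1_d$ is a lower bound for all normed spaces, and it is bounded in $d$ only when $p=N$. This identifies $N$ as the exact roughness at which the Rashevskii--Chow theorem holds in infinite dimension. At that roughness, the usual bracket condition gives exact local controllability in Banach space.

\section{Definitions and Notations}

\subsection{Algebraic Structure}

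Let $\V$ be a real Banach space. We work in the setting of \cite{LY}.

\begin{definition}[admissible norms]
Norms on the algebraic tensor powers of $\V$ are admissible if they are invariant under permutations of the factors and satisfy $\|u\otimes v\|\le\|u\|\|v\|$. We write $\V^{\otimes k}$ for the completions, and $[\V]^k$ for the closed span of the brackets $[v_1,[v_2,\dots,[v_{k-1},v_k]\dots]]$, with $[\V]^1=\V$. We call the norms regular if $\varphi_1\otimes\dots\otimes\varphi_k$ is continuous for all $k$ and all $\varphi_i\in\V^*$.
\end{definition}

Injective, projective and Hilbert--Schmidt norms are admissible and regular. We write $\ell^r_d$ for $\R^d$ with the $\ell^r$ norm of the coordinates on every tensor power. Thus $\ell^1_d$ carries the projective norms and $\ell^2_d$ the Hilbert--Schmidt norms.

\begin{definition}[$L^n(\V)$ and $G^n(\V)$]
Let $L^n(\V)=\R\oplus\V\oplus\dots\oplus\V^{\otimes n}$, with projections $\pi_k$ onto its levels. It is a Banach algebra under the truncated tensor product, written by juxtaposition, and the norm $\|l\|=\sum_k\|\pi_kl\|$. For $\lambda\ge0$ the dilation $\delta_\lambda=\sum_k\lambda^k\pi_k$ is an algebra homomorphism. Put
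\[
\g^n(\V)=[\V]^1\oplus\dots\oplus[\V]^n,\qquad G^n(\V)=\exp\g^n(\V),\qquad
\hn{g}=\max_{1\le k\le n}\|\pi_kg\|^{1/k}.
\]
\end{definition}

The set $G^n(\V)$ is a group and is closed in $L^n(\V)$. On it we have $\hn{gh}\le\hn g+\hn h$. We also have $\hn{g^{-1}}=\hn g$, since $\pi_k(g^{-1})$ is $(-1)^k$ times the reversal of $\pi_kg$. In \cite{LY} the maximum is replaced by a sum, which changes $\hn g$ by a factor at most $n$.

\begin{notation}[Dynkin map]
Let $\Lambda(v_1\otimes\dots\otimes v_k)=[v_1,[v_2,\dots,[v_{k-1},v_k]\dots]]$. This is a sum of $2^{k-1}$ signed permutations, so it extends to a map $\V^{\otimes k}\to[\V]^k$ of norm at most $2^{k-1}$. By the Dynkin--Specht--Wever theorem \cite{Reutenauer}, $\Lambda a=ka$ for $a\in[\V]^k$.
\end{notation}

\subsection{Rough Path and Signature}

For a continuous path $X:[0,T]\to G^n(\V)$ put $X_{s,t}=X_s^{-1}X_t$. With suprema over finite partitions $D=\{t_j\}$ of $[0,T]$, define
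\[
\|X\|_{p\var}=\sup_D\Big(\sum_j\hn{X_{t_j,t_{j+1}}}^p\Big)^{\frac1p},\qquad
d_p^k(X,Y)=\sup_D\Big(\sum_j\|\pi_k(X_{t_j,t_{j+1}}-Y_{t_j,t_{j+1}})\|^{\frac pk}\Big)^{\frac kp}.
\]
The $p$-variation is subadditive under concatenation. When it is finite, $\|X\|^p_{p\var,[s,t]}$ is continuous and superadditive in the interval \cite[Ch.~5]{FV}.

For a continuous bounded variation path $x$ in $\V$, the signature $S_n(x)$ is the solution of $dS=S\,dx$, $S_0=1$, in $G^n(\V)$. The quantity $\hn{S_n(x)_{s,t}}$ is at most the length of $x$ on $[s,t]$. We call $x$ polygonal if it is a continuous nondecreasing reparametrization of a piecewise linear path with finitely many pieces.

\begin{definition}
Let $[p]$ be the integer part of $p\ge1$. A weak geometric $p$-rough path is a continuous path $X:[0,T]\to G^{[p]}(\V)$ with $X_0=1$ and $\|X\|_{p\var}<\infty$. It is geometric if there are continuous bounded variation paths $x^i$ with $d_p^k(S_{[p]}(x^i),X)\to0$ for $k=1,\dots,[p]$.
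\end{definition}

We use two classical results.

\begin{theorem}[{Rashevskii--Chow; see \cite[Lemma 1.40]{FS}}]\label{thm:chow}
If $E$ is finite dimensional, then every $g\in G^n(E)$ is the endpoint of the signature of a piecewise linear path of length at most $C\hn g$. The constant depends on $E$, its tensor norms and $n$.
\end{theorem}

\begin{theorem}[{extension; \cite[Theorems 3.7 and 3.10]{LCL}, \cite{CDLL}}]\label{thm:ext}
For $n\ge[p]$, a weak geometric $p$-rough path $X$ has a unique continuous lift $S_n(X)$ to $G^n(\V)$ which starts at $1$ and has finite $p$-variation. It satisfies $\|S_n(X)\|_{p\var}\le C_{p,n}\|X\|_{p\var}$, and it depends continuously on $X$ in the distances $d^k_p$.
\end{theorem}

\subsection{Vector Field and Rough Differential Equation}

This subsection is needed only for Remark \ref{rem:rde} and Corollary \ref{cor:control}, and here all tensor norms are projective. Let $\U$ be a Banach space and $\gamma>p$. Let $f$ be a bounded linear map from $\V$ to the space $C^\gamma(\U,\U)$ of $Lip(\gamma)$ vector fields. Sending each bracket of vectors $v_i$ to the same Lie bracket of the fields $f(v_i)$ defines a bounded linear map $a\mapsto f_a$ from $\g^{[p]}(\V)$ to the bounded Lipschitz vector fields on $\U$.

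\begin{theorem}[{Lyons--Yang \cite[Section 3]{LY}}]\label{thm:LY}
For every weak geometric $p$-rough path $X$, the equation $dy=f(y)\,dX$, $y_0=\xi$, has a unique solution. The solution is a continuous path and depends continuously on $X$ in the distances $d_p^k$. If $X_t=\exp(ta)$, it is the integral curve of $f_a$ starting at $\xi$.
\end{theorem}

\section{Main Result}

\begin{theorem}\label{thm:approx}
Let $\V$ be a Banach space with admissible tensor norms, let $p>1$ and $m=[p]$, and let $X$ be a weak geometric $p$-rough path on $[0,T]$. Let $\tau$ be continuous and nondecreasing with
\[
\hn{X_{s,t}}^p\le\omega(s,t):=\tau_t-\tau_s ,
\]
for example $\tau_t=\|X\|^p_{p\var,[0,t]}$. For every $\eps>0$ there are a polygonal path $x$ and numbers $\theta(s,t)\in[0,1]$, equal to $1$ when $\omega(s,t)\ge\eps$, such that for all $s\le t$
\begin{gather}
\|S_m(x)_{s,t}-X_{s,t}\|\le\eps,\qquad \hn{S_m(x)_{s,t}}\le C_p\,\omega(s,t)^{1/p},\label{eq:main1}\\
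\|\pi_kS_m(x)_{s,t}-\theta(s,t)^k\pi_kX_{s,t}\|\le\eps\,\omega(s,t)^{k/p},\qquad1\le k<p.\label{eq:main2}
\end{gather}
The constant $C_p$ depends only on $p$. In particular, $S_{[q]}(X)$ is a geometric $q$-rough path for every $q>p$. If $p$ is not an integer, then $\|S_m(x)\|_{p\var}\to\|X\|_{p\var}$ as $\eps\to0$.
\end{theorem}

Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}. Taking $\tau$ linear gives the version for H\"older rough paths. For $p=1$, linear interpolation already gives \eqref{eq:main1}.

\begin{remark}\label{rem:rde}
If $\gamma>p$, choose $q\in(p,\gamma)$ with $[q]=[p]$. Then $X$ is a geometric $q$-rough path, so Lyons' original universal limit theorem applies to it. The solution in Theorem \ref{thm:LY} is a limit of solutions of ordinary differential equations driven by polygonal paths, and one sequence of paths serves for all $f$ and $\xi$.
\end{remark}

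Writing $|D|$ for the mesh of a partition, put
\[
w_k(X)=\lim_{\delta\to0}\ \sup_{|D|\le\delta}\Big(\sum_j\|\pi_kX_{t_j,t_{j+1}}\|^{p/k}\Big)^{k/p}.
\]
The first assertion below is Wiener's criterion, due in finite dimension to Friz and Victoir \cite{FVnote,FV}.

\begin{corollary}\label{cor:wiener}
For $p>1$, a weak geometric $p$-rough path $X$ in a Banach space is geometric if and only if $w_k(X)=0$ for $k=1,\dots,[p]$. For $1\le k<p$, the infimum of $d_p^k(X,Y)$ over geometric $p$-rough paths $Y$ equals $w_k(X)$.
\end{corollary}

We turn to the cost of reaching a given element of the group.

\begin{definition}[Chow constant]
For finite dimensional $\V$, $1\le p\le N$ and $g\in G^N(\V)$, put
\[
\rho_p(g)=\inf\{\|S_N(x)\|_{p\var}:\ x\text{ polygonal},\ S_N(x)_{0,1}=g\},\qquad
K_{p,N}(\V)=\sup_{\hn g\le1}\rho_p(g).
\]
\end{definition}

Thus $\rho_1$ is the Carnot--Carath\'eodory norm, and $K_{p,N}(\V)$ is the best constant in $\hn g\le\rho_p(g)\le K_{p,N}(\V)\hn g$. With the sum taken over integers $k$, let
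\[
\kappa(p,r,N)=\frac1N\sum_{p<k\le N}\Big(\frac kp-\frac1r\Big).
\]

\begin{theorem}\label{thm:cost}
Let $1\le p\le N$. There are $c,C>0$, depending only on $p$ and $N$, such that for all $d\ge2$ and $1\le r\le2$,
\begin{equation}\label{eq:cost}
c\,d^{\kappa(p,r,N)}\le K_{p,N}(\ell^r_d)\le C\,d^{\kappa(p,r,N)}.
\end{equation}
Moreover, $K_{p,N}(\V)\ge c\,d^{\kappa(p,1,N)}$ for every $d$-dimensional normed space $\V$ and all admissible tensor norms.
\end{theorem}

Theorem \ref{thm:cost} is proved in Section \ref{sec:cost}.

\begin{remark}
For the Carnot--Carath\'eodory norm we obtain
\[
K_{1,N}(\ell^2_d)\asymp d^{(N^2-1)/(2N)},\qquad
\inf_{\dim\V=d}K_{1,N}(\V)\asymp K_{1,N}(\ell^1_d)\asymp d^{(N-1)/2}.
\]
At step two, the Euclidean exponent $3/4$ also follows from the classical formula for the norm of a central element in terms of its singular values \cite{Brockett,GNS}. We do not determine the exponent for $r>2$, or the dependence of $c$ and $C$ on $N$. Nor do we claim convergence of the norms in Theorem \ref{thm:approx} for integer $p$.
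\end{remark}

\begin{theorem}\label{thm:banach}
Let $\V$ be a Banach space with admissible tensor norms, and let $N\ge2$.
\begin{enumerate}
\item Every $g\in G^N(\V)$ is the endpoint of a geometric $N$-rough path $X$ with $\|X\|_{N\var}\le C_N\hn g$.
\item If $\V$ is infinite dimensional and the norms are regular, then the endpoints of $S_N(X)$, over all $p<N$ and all weak geometric $p$-rough paths $X$, form a meagre subset of the complete metric space $G^N(\V)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:control}
Use projective tensor norms. Let $\gamma>N\ge2$, let $f:\V\to C^\gamma(\U,\U)$ be bounded and linear, and suppose that $\{f_a(\xi):a\in\g^N(\V)\}=\U$. Then there are $\delta,C>0$ with the following property. Whenever $\|\zeta-\xi\|<\delta$, there is a geometric $N$-rough path $X$ on $[0,1]$ with $\|X\|_{N\var}\le C\|\zeta-\xi\|^{1/N}$ for which the solution of $dy=f(y)\,dX$, $y_0=\xi$, satisfies $y_1=\zeta$.
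\end{corollary}

The last two results are proved in Section \ref{sec:banach}.

\section{Proofs}

The letter $C$ denotes constants whose values may vary. Subscripts, when present, list everything on which a constant depends.

\subsection{Preparation}

\begin{lemma}\label{lem:product}
Let $a_1,\dots,a_n,b_1,\dots,b_n\in L^N(\V)$ and $B\ge1$. Suppose that $\|a_i\cdots a_j\|\le B$ for all $i\le j$, and put $s=\sum_i\|b_i-a_i\|$. Then $\|b_1\cdots b_n-a_1\cdots a_n\|\le B(e^{Bs}-1)$.
\end{lemma}

\begin{proof}
Write $b_i=a_i+(b_i-a_i)$ and expand the product. The terms containing exactly $l$ differences have total norm at most $B^{l+1}s^l/l!$.
\end{proof}

In the next three lemmas $E$ is a finite dimensional subspace of $\V$. Constants there may depend on $E$ and on the given paths, but not on $\lambda$, $s$ or $t$.

\begin{lemma}\label{lem:interp}
Let $Z:[0,1]\to G^m(E)$ satisfy $Z_0=1$ and $\hn{Z_{s,t}}\le A(t-s)^\beta$, where $0<\beta\le1$. For each $\lambda\in\{1,\frac12,\frac13,\dots\}$ there is a piecewise linear path $z^\lambda$ in $E$ such that
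\begin{equation}\label{eq:interp}
\hn{S_m(z^\lambda)_{s,t}}\le C\lambda^{\beta-1}(t-s),\qquad
S_m(z^\lambda)_{s,t}=v_s^{-1}Z_{s,t}v_t\quad\text{with}\quad\sup_t\hn{v_t}\le C\lambda^\beta .
\end{equation}
For $0<\alpha<\beta$ and $k\le m$ we have $\|\pi_k(S_m(z^\lambda)_{s,t}-Z_{s,t})\|\le C\lambda^{\beta-\alpha}(t-s)^{k\alpha}$.
\end{lemma}

\begin{proof}
On each interval $[i\lambda,(i+1)\lambda]$, run at constant speed a path given by Theorem \ref{thm:chow} with signature $Z_{i\lambda,(i+1)\lambda}$. The speed is at most $C\lambda^{\beta-1}$. Put $v_t=Z_t^{-1}S_m(z^\lambda)_t$. For $t$ in this interval, $v_t=Z_{i\lambda,t}^{-1}S_m(z^\lambda)_{i\lambda,t}$. This proves \eqref{eq:interp}. Using its first part when $t-s\le\lambda$ and its second part otherwise, we get
\[
\|\pi_k(S_m(z^\lambda)_{s,t}-Z_{s,t})\|\le C\min(\lambda,t-s)^\beta(t-s)^{(k-1)\beta}\le C\lambda^{\beta-\alpha}(t-s)^{k\alpha}.\qedhere
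\]
\end{proof}

\begin{lemma}\label{lem:add}
Let $y$ and $h^\lambda$ be piecewise linear paths from $[0,1]$ to $E$. Suppose that $\sup_{s\le t}\|\pi_kS_m(h^\lambda)_{s,t}\|\to0$ as $\lambda\to0$, for $1\le k<m$. Then for $1\le k\le m$,
\[
\sup_{s<t}\frac{\|\pi_k(S_m(y+h^\lambda)_{s,t}-S_m(y)_{s,t}-S_m(h^\lambda)_{s,t})\|}{t-s}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Put $H=S_m(h^\lambda)$. Expand the $k$-fold iterated integral of $y+h^\lambda$ and carry out the integrations against $h^\lambda$ first. Each mixed term takes the form
\[
\int_{s<u_1<\dots<u_l<t}\pi_{k_0}H_{s,u_1}\otimes\dot y_{u_1}\otimes\pi_{k_1}H_{u_1,u_2}\otimes\dots\otimes\dot y_{u_l}\otimes\pi_{k_l}H_{u_l,t}\,du_1\cdots du_l,
\]
where $l\ge1$ and $1\le k_0+\dots+k_l=k-l<m$. The integrand tends to zero uniformly, and the domain has volume at most $t-s$.
\end{proof}

We call $Z:[0,1]\to G^m(\V)$ piecewise log-linear if $Z_0=1$ and $dZ_t=Z_tl_t\,dt$ for a step function $l$ with values in $\g^m(\V)$. Such a path satisfies $\hn{Z_{s,t}}\le A(t-s)^{1/m}$ for some $A$. Lemma \ref{lem:interp} therefore handles all exponents below $1/m$. At the exponent $1/m$ it would leave a constant depending on $E$, and the next lemma removes that constant.

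\begin{lemma}\label{lem:critical}
Let $m\ge2$ and let $Z:[0,1]\to G^m(E)$ be piecewise log-linear. For every $\eps>0$ there are a piecewise linear path $x$ in $E$ and numbers $\vartheta(s,t)\in[0,1]$, equal to $1$ when $t-s\ge\eps$, such that
\[
\|\pi_k(S_m(x)_{s,t}-Z_{s,t})\|\le\eps(t-s)^{k/m}\quad(k<m),\qquad
\|\pi_mS_m(x)_{s,t}-\vartheta(s,t)\pi_mZ_{s,t}\|\le\eps(t-s).
\]
\end{lemma}

\begin{proof}
Let $a_{s,t}=\int_s^t\pi_ml_u\,du$ and $Y_t=Z_t\exp(-a_{0,t})$. Level $m$ is central, so $Z_{s,t}=Y_{s,t}+a_{s,t}$ and $dY=Y(l-\pi_ml)\,dt$. Hence $\|\pi_kY_{s,t}\|\le C(t-s)$ for $1\le k<m$, and $\|\pi_mY_{s,t}\|\le C(t-s)^2$. It follows that $\hn{Y_{s,t}}\le C(t-s)^{1/(m-1)}$. Fix $\eta\in(0,\eps)$. Lemma \ref{lem:interp} gives a piecewise linear $y$ with
\begin{equation}\label{eq:y}
\|\pi_k(S_m(y)_{s,t}-Y_{s,t})\|\le\eta(t-s)^{k/m},\qquad k\le m.
\end{equation}

Next apply Lemma \ref{lem:interp} to $t\mapsto\exp(a_{0,t})$ with $\beta=1/m$. Call the resulting paths $h^\lambda$, and put $H^\lambda=S_m(h^\lambda)$. By centrality, the second part of \eqref{eq:interp} reads $H^\lambda_{s,t}=v_s^{-1}v_t+a_{s,t}$. In particular $\|\pi_kH^\lambda_{s,t}\|\le C\lambda^{k/m}$ for $1\le k<m$. Put $\phi(u)=\min(u,1/u)^{1/m}$. The two parts of \eqref{eq:interp}, together with $k-k/m\ge1/m$, give
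\begin{equation}\label{eq:onescale}
\|\pi_k(H^\lambda_{s,t}-\mathbf 1_{\{\lambda<t-s\}}a_{s,t})\|\le C\phi\Big(\frac{t-s}\lambda\Big)(t-s)^{k/m},\qquad1\le k\le m.
\end{equation}

Take an integer $M\ge\eta^{-m}$ and set
\[
x=y+M^{-1/m}\sum_{i=1}^Mh^{\lambda_i},\qquad\vartheta(s,t)=\frac{\#\{i:\lambda_i<t-s\}}M .
\]
Here $\lambda_1\le\eta$ and $\lambda_{i+1}\le\lambda_i/2$. By Lemma \ref{lem:add} we can choose the $\lambda_i$, one after another, so small that
\[
\Big\|\pi_kS_m(x)_{s,t}-\pi_kS_m(y)_{s,t}-M^{-k/m}\sum_i\pi_kH^{\lambda_i}_{s,t}\Big\|\le\eta(t-s),\qquad1\le k\le m.
\]
Since the $\lambda_i$ decrease geometrically, $\sum_i\phi((t-s)/\lambda_i)\le C_m$. So \eqref{eq:y} and \eqref{eq:onescale} yield
\[
\|\pi_k(S_m(x)_{s,t}-Y_{s,t}-\vartheta(s,t)a_{s,t})\|\le C\eta(t-s)^{k/m},\qquad k\le m,
\]
with $C$ independent of $\eta$. For $k<m$ we have $\pi_kY_{s,t}=\pi_kZ_{s,t}$. At level $m$,
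\[
\pi_mY_{s,t}+\vartheta a_{s,t}=\vartheta\pi_mZ_{s,t}+(1-\vartheta)\pi_mY_{s,t}.
\]
The last term vanishes unless $t-s\le\eta$, in which case its norm is at most $C\eta(t-s)$. Taking $\eta$ small finishes the proof.
\end{proof}

\subsection{Approximation of weak geometric rough paths}\label{sec:approx}

\begin{lemma}\label{lem:damp}
Let $p>1$, $\alpha=1/p$ and $m=[p]$. Let $X:[0,1]\to G^m(\V)$ satisfy $X_0=1$ and $\hn{X_{s,t}}\le(t-s)^\alpha$. For integers $J,M\ge1$ put
\[
\theta_j=\min\Big(1,\max\Big(0,\frac{J+M-j}M\Big)\Big),\qquad
\theta(s,t)=\theta_j\ \text{ when }\ 2^{-j}\le t-s<2^{1-j}.
\]
Then there is a piecewise log-linear path $Z$ such that for all $s<t$
\begin{gather}
\hn{Z_{s,t}}\le C_p(t-s)^\alpha,\qquad\|Z_{s,t}-X_{s,t}\|\le C_p2^{-J\alpha},\label{eq:damp1}\\
\|\pi_k(Z_{s,t}-\delta_{\theta(s,t)}X_{s,t})\|\le C_pM^{-1}(t-s)^{k\alpha},\qquad k<p.\label{eq:damp2}
\end{gather}
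\end{lemma}

\begin{proof}
For a dyadic interval $I$ of length $|I|=2^{-j}$, let $X_I$ be the increment of $X$ over $I$, and put $a_I=\delta_{\theta_j}\log X_I$. Then $\|\pi_ka_I\|\le C_p|I|^{k\alpha}$. We construct increments $Z_I=\exp(a_I+e_I)$ with $e_I\in\g^m(\V)$, starting from $e_{[0,1]}=0$.

Suppose that $e_I$ is known, and let $I',I''$ be the left and right halves of $I$. We look for a common value $e=e_{I'}=e_{I''}$ such that $Z_{I'}Z_{I''}=Z_I$. Write the Baker--Campbell--Hausdorff formula as $\log(\exp u\exp v)=u+v+\Psi(u,v)$. Here $\pi_k\Psi(u,v)$ is a fixed Lie polynomial, of total degree $k$, in the levels of $u$ and $v$ below $k$. Since $X_{I'}X_{I''}=X_I$, the required identity is equivalent to
\begin{equation}\label{eq:rec}
2e=e_I+(\delta_{\theta_j}-\delta_{\theta_{j+1}})\log X_I+\Psi(a_{I'},a_{I''})-\Psi(a_{I'}+e,a_{I''}+e).
\end{equation}
This determines $\pi_1e,\dots,\pi_me$ successively, with $\pi_ke\in[\V]^k$. For $j<J$ the solution is $e=0$. For $j\ge J+M$ it is $e=e_I/2$, because then $a_{I'}=a_{I''}=0$ and $\Psi(e,e)=0$. So the $Z_I$ are the increments of a path $Z$ which is log-linear on each dyadic interval of length $2^{-J-M}$, and which agrees with $X$ at the multiples of $2^{-J}$.

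Put $b_k(j)=\max_{|I|=2^{-j}}|I|^{-k\alpha}\|\pi_ke_I\|$. We claim that
\begin{equation}\label{eq:bk}
\sup_jb_k(j)\le C_p/M\quad\text{if }k<p,\qquad\sup_jb_k(j)\le C_p\quad\text{if }k=p.
\end{equation}
Assume this for the levels below $k$, all of which are smaller than $p$. Since $|\theta_j^k-\theta_{j+1}^k|\le k/M$, equation \eqref{eq:rec} gives
\[
b_k(j+1)\le2^{k\alpha-1}b_k(j)+C_p/M,\qquad J\le j<J+M.
\]
Also $b_k(j)=0$ for $j\le J$, and $b_k$ is nonincreasing for $j\ge J+M$. If $k<p$, then $2^{k\alpha-1}<1$ and we sum a geometric series. If $k=p$, we sum $M$ terms of size $C_p/M$. This proves \eqref{eq:bk}. In particular $\hn{Z_I}\le C_p|I|^\alpha$.

Now let $s<t$ be dyadic rationals with $2^{-j_0}\le t-s<2^{1-j_0}$. The maximal dyadic subintervals of $[s,t]$ partition it. Their lengths are $2^{-j}$ with $j\ge j_0$, and each length occurs at most twice. Subadditivity gives the first bound in \eqref{eq:damp1}. For \eqref{eq:damp2}, truncate at the largest integer below $p$ and put $\mu=(t-s)^{-\alpha}$. For an interval $I$ of length $2^{-j}$ in the partition, \eqref{eq:bk} and $|\theta_j-\theta_{j_0}|\le(j-j_0)/M$ give
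\[
\|\delta_\mu Z_I-\delta_{\mu\theta_{j_0}}X_I\|\le C_pM^{-1}(1+j-j_0)2^{-(j-j_0)\alpha}.
\]
These bounds sum to at most $C_p/M$. Products of consecutive factors $\delta_{\mu\theta_{j_0}}X_I$ have norm at most $m+1$. Lemma \ref{lem:product} gives $\|\delta_\mu(Z_{s,t}-\delta_{\theta_{j_0}}X_{s,t})\|\le C_p/M$, which is \eqref{eq:damp2}.

Both estimates extend to all $s<t$ by continuity. Indeed, if we approximate $[s,t]$ from outside by intervals with dyadic endpoints, then $j_0$ is eventually unchanged. Finally, $v_t=X_t^{-1}Z_t$ satisfies $\hn{v_t}\le C_p2^{-J\alpha}$, since $X$ and $Z$ agree at the multiples of $2^{-J}$. The identity $Z_{s,t}=v_s^{-1}X_{s,t}v_t$ gives the second bound in \eqref{eq:damp1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We may suppose that $\omega(0,T)>0$. The path $X$ is constant on every interval where $\tau$ is constant. So after using $\tau$ as time, rescaling and dilating, we may assume that $T=1$ and $\omega(s,t)=t-s$.

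Fix $\eta\in(0,1)$. Take $Z$ and $\theta$ from Lemma \ref{lem:damp}, with $2^{-J/p}\le\eta$ and $1/M\le\eta$. Then $\theta(s,t)=1$ when $t-s\ge\eta$. Write $dZ=Zl\,dt$. By the definition of $[\V]^k$, each of the finitely many values of $l$ can be approximated by a finite linear combination of vectors and their brackets. We obtain a step function $l'$, as close to $l$ as we wish, with values in $\g^m(E)$ for some finite dimensional subspace $E$. The corresponding path $Z'$ satisfies
\[
Z'_{s,t}-Z_{s,t}=\int_s^tZ'_{s,u}(l'_u-l_u)Z_{u,t}\,du.
\]
So we can arrange that $\|Z'_{s,t}-Z_{s,t}\|\le\eta(t-s)$.

If $p$ is not an integer, apply Lemma \ref{lem:interp} to $Z'$ with $\beta=1/m>1/p$ and $\lambda$ small. It gives a piecewise linear $x$ with $\|\pi_k(S_m(x)_{s,t}-Z'_{s,t})\|\le\eta(t-s)^{k/p}$ for all $k\le m$. If $p=m$, Lemma \ref{lem:critical} gives the same estimate for $k<m$. Since $\|\pi_mZ'_{s,t}\|\le C_p(t-s)$, it also gives
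\[
\|\pi_mS_m(x)_{s,t}\|\le C_p(t-s),\qquad\|\pi_m(S_m(x)_{s,t}-Z'_{s,t})\|\le C_p\eta .
\]
In both cases \eqref{eq:damp1} and \eqref{eq:damp2} imply \eqref{eq:main1} and \eqref{eq:main2}, once $\eta$ is small enough.

For $p<q<m+1$, interpolation between the two bounds in \eqref{eq:main1} gives
\[
\|\pi_k(S_m(x)_{s,t}-X_{s,t})\|\le C_p\,\eps^{1-p/q}\omega(s,t)^{k/q}.
\]
So $d_q^k(S_m(x),X)\to0$ as $\eps\to0$. Larger $q$ then follow from the continuity in Theorem \ref{thm:ext}.

If $p$ is not an integer and $\eps\le1$, then \eqref{eq:main2} gives $\hn{S_m(x)_{s,t}}\le\hn{X_{s,t}}+\eps^{1/m}\omega(s,t)^{1/p}$. By Minkowski's inequality, $\limsup\|S_m(x)\|_{p\var}\le\|X\|_{p\var}$. The matching lower bound holds because $p$-variation is lower semicontinuous under pointwise convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wiener}]
Since $p>1$, each $w_k$ vanishes on signatures of continuous bounded variation paths. By Minkowski's inequality, $|w_k(X)-w_k(Y)|\le d_p^k(X,Y)$. So every geometric $Y$ satisfies $w_k(Y)=0$ and $d_p^k(X,Y)\ge w_k(X)$.

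Apply Theorem \ref{thm:approx} with $\tau_t=t+\|X\|^p_{p\var,[0,t]}$. Then $\theta(s,t)=1$ when $t-s\ge\eps$. For $k<p$, \eqref{eq:main2} gives
\[
d_p^k(X,S_m(x))\le\sup_{|D|\le\eps}\Big(\sum_j\|\pi_kX_{t_j,t_{j+1}}\|^{p/k}\Big)^{k/p}+\eps\,\omega(0,T)^{k/p}\longrightarrow w_k(X).
\]
The same paths $x$ work for all $k<p$. This proves the distance formula, and the criterion for non-integer $p$.

Let $p$ be an integer and suppose that all $w_k(X)$ vanish. Given $\eta>0$, fix a partition $\{u_i\}$ with $\sum_i\|X\|^p_{p\var,[u_i,u_{i+1}]}\le\eta$, and let $\delta$ be its smallest gap. Apply Theorem \ref{thm:approx} on each interval, with $\tau_t=\|X\|^p_{p\var,[u_i,t]}$, and concatenate. We get polygonal paths $x^n$ such that $S_m(x^n)\to X$ uniformly and $\sum_i\|S_m(x^n)\|^p_{p\var,[u_i,u_{i+1}]}\le C_p\eta$.

Consider a sum in the definition of $d_p^k(X,S_m(x^n))^{p/k}$. At most $T/\delta$ of its intervals are longer than $\delta$, and their contribution tends to zero uniformly over partitions. Each other interval has at most one $u_i$ in its interior. Splitting it there shows that these intervals contribute at most $C_p\eta$ in total. As $\eta$ is arbitrary, $X$ is geometric.
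\end{proof}

\subsection{The cost of the Rashevskii--Chow theorem in dimension $d$}\label{sec:cost}

In this subsection $\dim\V=d\ge2$, $1\le p\le N$ and $m=[p]$. All constants depend only on $p$ and $N$.

We begin with the upper bound. The function $\rho=\rho_p$ is finite by Theorem \ref{thm:chow}. It is subadditive, invariant under inversion and homogeneous under dilation. We write $O_{>k}$ for an element supported on levels above $k$.

\begin{lemma}\label{lem:extrap}
If $g\in G^N(\V)$ and $\log g=a+O_{>k}$ with $a\in[\V]^k$, then $\rho(\exp a)\le C\rho(g)$.
\end{lemma}

\begin{proof}
Suppose that $\log g=a+b+O_{>j}$ with $b\in[\V]^j$ and $j>k$. Put $\lambda=(2-2^{k/j})^{-1/k}$ and $\mu=2^{1/j}\lambda$. Then $2\lambda^k-\mu^k=1$ and $2\lambda^j-\mu^j=0$. Let $g'=(\delta_\lambda g)^2(\delta_\mu g)^{-1}$. Since $[a,a]=0$, all brackets in the Baker--Campbell--Hausdorff formula for $\log g'$ lie above level $j$. Hence $\log g'=a+O_{>j}$, while $\rho(g')\le(2\lambda+\mu)\rho(g)$. Apply this for $j=k+1,\dots,N$ in turn.
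\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:cost}]
Let $\V=\ell^r_d$, and put
\[
B_k=\sup\{\rho(\exp a)^k:\ a\in[\V]^k,\ \|a\|\le1\}\ge1 .
\]
We show that $B_k\le C$ for $k\le m$, and that $B_k\le Cd^{k/p-1/r}B_{k-1}$ for $m<k\le N$. Fix $a\in[\V]^k$ with $\|a\|\le1$.

For $k=1$ use a line segment. For $2\le k\le m$, the path $X_t=\exp(ta)$ in $G^m(\V)$ satisfies $\hn{X_{s,t}}\le(t-s)^{1/k}\le(t-s)^{1/p}$ on $[0,1]$. Theorem \ref{thm:approx} gives a polygonal $x$ with $\|S_m(x)\|_{p\var}\le C$ and with $S_m(x)_{0,1}$ arbitrarily close to $X_1$. By Theorem \ref{thm:chow}, appending a path of length at most $1$ makes the endpoint exactly $X_1$. Then $\log S_N(x)_{0,1}=a+O_{>m}$, and $\|S_N(x)\|_{p\var}\le C$ by Theorem \ref{thm:ext}. Lemma \ref{lem:extrap} gives $B_k\le C$.

Let $k>m$. Write $a=\sum_{i=1}^de_i\otimes t_i$ in the standard basis, so that $\sum_i\|t_i\|\le d^{1-1/r}$. Then $a=k^{-1}\Lambda a=k^{-1}\sum_i[e_i,\Lambda t_i]$. Split each nonzero $t_i$ into $\lceil d^{1/r}\|t_i\|\rceil$ equal parts. This gives
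\[
a=\sum_{i=1}^nb_i,\qquad n\le2d,\qquad b_i=[v_i,a_i],\qquad\|v_i\|=1,\qquad a_i\in[\V]^{k-1},\qquad\|a_i\|\le Cd^{-1/r}.
\]
Define $s>0$ by $s^k=B_{k-1}d^{-1/r}$. The group commutator of $\exp(sv_i)$ and $\exp(a_i/s)$ has logarithm $b_i+O_{>k}$. The value of $\rho$ on it is at most
\[
2s+2(B_{k-1}\|a_i\|/s)^{1/(k-1)}\le Cs .
\]
By Lemma \ref{lem:extrap}, $\exp b_i$ is the signature of a polygonal path $x^i$ with $\|S_N(x^i)\|_{p\var}\le Cs$.

Let $x$ be the concatenation of the blocks $x^1,\dots,x^n$. The logarithm of its signature is $a+O_{>k}$. The increment $h$ of $S_N(x)$ over $l$ consecutive complete blocks is a product of $l$ elements $\exp b_i$. Since $k>p$ and $B_{k-1}\ge1$, it satisfies
\[
\hn h\le\big(l\max_i\|b_i\|\big)^{1/k}\le C(ld^{-1/r})^{1/k}\le Cl^{1/p}s.
\]
Every interval of a partition splits into a run of complete blocks and at most two pieces lying within single blocks. Summing $p$-th powers gives $\|S_N(x)\|^p_{p\var}\le Cns^p$. By Lemma \ref{lem:extrap} again, $B_k\le Cd^{k/p}s^k=Cd^{k/p-1/r}B_{k-1}$.

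Thus $B_k^{1/k}\le Cd^{\kappa(p,r,k)}$. The numbers $\kappa(p,r,k)$ are nondecreasing in $k$, being averages of a nondecreasing sequence. By removing one level at a time, any $g$ with $\hn g\le1$ can be written as $\exp(a_1)\cdots\exp(a_N)$ with $a_k\in[\V]^k$ and $\|a_k\|\le C$. Hence $\rho(g)\le Cd^{\kappa(p,r,N)}$.
\end{proof}

For the lower bounds we may assume $p<N$, since $K_{N,N}(\V)\ge1$. We treat two cases together: either $\V$ is arbitrary and $r=1$, or $\V=\ell^r_d$ with $1\le r\le2$. In both cases, finite martingale difference sequences in $L^N(\V)$ satisfy
\begin{equation}\label{eq:mart}
\E\Big\|\sum_i\xi_i\Big\|^r\le C\sum_i\E\|\xi_i\|^r .
\end{equation}
For $r=1$ this is the triangle inequality. For $\ell^r_d$ it follows by applying to each coordinate the scalar inequality of von Bahr and Esseen \cite{vBE}, which has constant $2$.

\begin{notation}
Let $R=R_p(\V)$ be the set of endpoints of continuous paths in $G^N(\V)$ which start at $1$ and have $p$-variation at most $1$.
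\end{notation}

Cut such a path into $n$ pieces, each of $p$-variation at most $\sigma=n^{-1/p}$. This shows that every $g\in R$ can be written as
\begin{equation}\label{eq:split}
g=\delta_\sigma(g_1\cdots g_n),\qquad g_i\in R,\qquad\delta_\sigma(g_i\cdots g_l)\in R\quad(i\le l).
\end{equation}

For $1\le j\le N$, let $\|\cdot\|_j$ be the norm on $L^N(\V)$ whose unit ball is the convex hull of $\pm1$ and all products $w_1\otimes\dots\otimes w_n$, where each $w_i$ is a homogeneous tensor of degree between $1$ and $j$ with $\|w_i\|\le1$. This is an algebra norm, and it is nonincreasing in $j$. It agrees with $\|\cdot\|$ on the subspace $L^j(\V)$.

\begin{lemma}\label{lem:atoms}
\begin{enumerate}
\item There is a set $A_j\subset L^N(\V)$ of at most $\exp(Cd^j)$ elements, each of norm at most $C$, such that any $w$ with $\|w\|_j\le\eta$ is the mean of a random element of $\eta A_j$.
\item Every $g\in R$ satisfies $\|g\|_m\le C$.
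\end{enumerate}
\end{lemma}

\begin{proof}
The unit ball of an $n$-dimensional normed space has a $\frac12$-net of at most $5^n$ points, and it lies in twice the convex hull of that net. Take these doubled nets in $\V,\dots,\V^{\otimes j}$. Let $A_j$ consist of $\pm1$ and of all products of at most $N$ of their points. Its convex hull contains the unit ball of $\|\cdot\|_j$, which proves the first claim.

The numbers $c_k=\sup_{g\in R}\|\pi_kg\|_m$ are finite, because $\V$ is finite dimensional. For $k\le m$ they are at most $1$. For $k>m$, \eqref{eq:split} with $n=2$ gives
\[
c_k\le2^{-k/p}\Big(2c_k+\sum_{0<i<k}c_ic_{k-i}\Big).
\]
Since $2^{1-k/p}<1$, the second claim follows by induction on $k$.
\end{proof}

The next lemma is the entropy estimate. It approximates each point of $R$ by an unbiased random point of a small set. The lack of bias makes errors cancel when approximations are multiplied.

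\begin{lemma}\label{lem:code}
For $m\le j\le N$ let $\eta_j=\prod_{k=m+1}^jd^{1/r-k/p}$. There is a set $Q_j\subset L^N(\V)$ of at most $\exp(Cd^j)$ elements, each of norm at most $C$, with the following property. For every $g\in R$ there is a random element $Z$ of $Q_j$ such that
\[
\E Z=g,\qquad\E\|Z-g\|^r\le C\eta_j^r .
\]
\end{lemma}

\begin{proof}
For $j=m$ we have $\eta_m=1$, and Lemma \ref{lem:atoms} applies. Assume the statement for some $j$ with $m\le j<N$. Put $\eta=\eta_j\le1$ and $\sigma=d^{-1/p}$, so that $\eta_{j+1}=d^{1/r}\sigma^{j+1}\eta$. Let $P=\pi_0+\dots+\pi_j$. It is an algebra homomorphism from $L^N(\V)$ onto $L^j(\V)$. The finite sets constructed below do not depend on $g$.

\emph{Step 1: rounding the first $j$ levels and carrying the error.} Put
\[
\Omega=\{u\in L^j(\V):\ \pi_0u=1,\ \|u-1\|\le\eta\},\qquad F=\{P(ug):\ u\in\Omega,\ g\in R\}.
\]
The elements of $F$ are bounded and have constant term $1$. So their inverses in $L^j(\V)$ have norm at most some constant $C_0$. By the induction hypothesis, each point of $R$ lies within $C\eta$ of $Q_j$. Hence $F$ is covered by $\#Q_j$ balls of radius $C\eta$ in a space of dimension at most $Cd^j$. By comparison of volumes, $F$ has an $(\eta/C_0)$-net $\Gamma\subset F$ with $\#\Gamma\le\exp(Cd^j)$.

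Fix $g\in R$ and write $g=\delta_\sigma(g_1\cdots g_d)$ as in \eqref{eq:split}. Set $u_0=1$. Given $u_{i-1}\in\Omega$, choose $\gamma_i\in\Gamma$ within $\eta/C_0$ of $P(u_{i-1}g_i)$. Then $u_i:=P(\gamma_i^{-1}u_{i-1}g_i)$ lies in $\Omega$. Now define, with products and inverses taken in $L^N(\V)$,
\[
h_i=u_{i-1}g_iu_i^{-1}.
\]
These elements satisfy
\begin{equation}\label{eq:h}
Ph_i=\gamma_i,\qquad g=\delta_\sigma(h_1\cdots h_du_d),\qquad\|\delta_\sigma(h_i\cdots h_l)\|\le C,\qquad\|h_i-g_i\|_j\le C\eta .
\end{equation}
The first identity holds because $P$ is a homomorphism. The second and third statements follow by telescoping and \eqref{eq:split}. For the last, use $\|u_i-1\|_j\le\eta$, $\|u_i^{-1}-1\|_j\le N\eta$ and $\|g_i\|_j\le\|g_i\|_m\le C$.

\emph{Step 2: random rounding of the higher levels.} Let $Z_i\in Q_j$ be given by the induction hypothesis for $g_i$. By \eqref{eq:h} and Lemma \ref{lem:atoms}, there is a random $W_i\in C\eta A_j$ with mean $h_i-g_i$. Take the pairs $(Z_i,W_i)$ independent, and put
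\[
H_i=\gamma_i+(\mathrm{Id}-P)(Z_i+W_i).
\]
Then $\E H_i=h_i$, and $H_i$ takes values in a fixed set of at most $\exp(Cd^j)$ elements. The difference $H_i-h_i$ is supported on levels above $j$. Therefore
\begin{equation}\label{eq:H}
\|\delta_\sigma(H_i-h_i)\|\le C\sigma^{j+1},\qquad\E\|\delta_\sigma(H_i-h_i)\|^r\le C(\sigma^{j+1}\eta)^r .
\end{equation}

We also round the last carried error $u_d$. The set $\Omega$ has an $\eta_{j+1}$-net with at most $\exp(Cd^j\log d)$ points. Add to the point of this net nearest to $u_d$ a suitable random element of $\eta_{j+1}A_j$, independent of the $H_i$. We obtain $U$ with $\E U=u_d$ and $\|U-u_d\|\le C\eta_{j+1}$. It takes values in a fixed set of at most $\exp(Cd^{j+1})$ elements.

\emph{Step 3: multiplying.} Put $Z=\delta_\sigma(H_1\cdots H_dU)$. By independence, $\E Z=g$. Let $Q_{j+1}$ be the set of values of $Z$ as $g$ ranges over $R$. It has at most $\exp(Cd^{j+1})$ elements.

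Since $j+1>p$, we have $d\sigma^{j+1}\le1$. So \eqref{eq:h}, \eqref{eq:H} and Lemma \ref{lem:product} show that $\|\delta_\sigma(H_1\cdots H_i)\|\le C$ for every $i$. In particular $\|Z\|\le C$. The elements
\[
\xi_i=\delta_\sigma\big(H_1\cdots H_{i-1}(H_i-h_i)h_{i+1}\cdots h_d\big)
\]
are martingale differences, and
\[
Z-g=\Big(\sum_{i=1}^d\xi_i\Big)\delta_\sigma U+\delta_\sigma(h_1\cdots h_d)\,\delta_\sigma(U-u_d).
\]
By \eqref{eq:mart} and \eqref{eq:H}, $\E\|Z-g\|^r\le Cd(\sigma^{j+1}\eta)^r+C\eta_{j+1}^r\le C\eta_{j+1}^r$.
\end{proof}

\begin{lemma}\label{lem:inradius}
If the closure of $R_p(\V)$ contains $\{1+a:\ a\in[\V]^N,\ \|a\|\le t\}$, then $t\le Cd^{-N\kappa(p,r,N)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:code}, the closure of $R$ is covered by $\exp(Cd^N)$ closed balls of radius $C\eta_N$. So the ball of radius $t$ in $[\V]^N$ is covered by that many balls of $[\V]^N$ of twice this radius. Comparing volumes gives
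\[
\Big(\frac t{C\eta_N}\Big)^{\dim[\V]^N}\le\exp(Cd^N).
\]
By Witt's formula \cite{Reutenauer}, $\dim[\V]^N\ge c_Nd^N$ for $d\ge2$. Hence $t\le C\eta_N=Cd^{-N\kappa(p,r,N)}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:cost}]
Let $K=K_{p,N}(\V)$. Every $g$ with $\hn g\le1/(2K)$ belongs to $R$. So Lemma \ref{lem:inradius} applies with $t=(2K)^{-N}$, and it gives $K\ge c\,d^{\kappa(p,r,N)}$ in both cases.
\end{proof}

\subsection{The Rashevskii--Chow theorem in Banach space}\label{sec:banach}

\begin{lemma}\label{lem:concat}
Let $N\ge2$, and let $x^1,x^2,\dots$ be polygonal paths with $A:=\sum_n\|S_N(x^n)\|_{N\var}<\infty$. Concatenate them, running $x^n$ on $[1-2^{1-n},1-2^{-n}]$. The signature of the resulting path extends to a geometric $N$-rough path $X$ on $[0,1]$ with $\|X\|_{N\var}\le A$.
\end{lemma}

\begin{proof}
By subadditivity, the $N$-variation on $[1-2^{-n},1)$ is at most $A_n=\sum_{i>n}\|S_N(x^i)\|_{N\var}$. Since $A_n\to0$, the signature has a limit in $G^N(\V)$ at time $1$, and $\|X\|_{N\var}\le A$. On $[0,1-2^{-n}]$ it is the signature of a bounded variation path. Hence $w_k(X)\le C_NA_n^k$ for every $n$, and Corollary \ref{cor:wiener} applies.
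\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
(1) The increments of $t\mapsto\exp(t\log g)$ on $[0,1]$ have homogeneous norm at most $C_N\hn g(t-s)^{1/N}$. Theorem \ref{thm:approx} with $p=N$ gives a polygonal $x^1$ with $\|S_N(x^1)\|_{N\var}\le C_N\hn g$, such that $g_1=S_N(x^1)_{0,1}^{-1}g$ satisfies $\hn{g_1}\le\frac12\hn g$. Repeat with $g_1$ in place of $g$, and so on. Lemma \ref{lem:concat} gives the required path.

(2) Define $R_p(\V)$ as before. The set in question is contained in the union of the sets $\delta_nR_p(\V)$, over integers $n\ge1$ and rational $p\in[1,N)$. It suffices to show that the closure $\overline R$ of each $R_p(\V)$ has empty interior in $G^N(\V)$.

Suppose that it has an interior point. Then $\overline R^{-1}\overline R$ is a neighbourhood of $1$. By reversal and concatenation of paths, this set is contained in $\delta_2\overline R$. So for some $t>0$, the set $\overline R$ contains $1+a$ for all $a\in[\V]^N$ with $\|a\|\le t$.

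For $d\ge2$, choose a continuous linear surjection $\Phi:\V\to\R^d$. By regularity, $\Phi^{\otimes k}$ extends to a continuous surjection $\V^{\otimes k}\to(\R^d)^{\otimes k}$. Give each $(\R^d)^{\otimes k}$ the quotient norm. These norms are admissible, because $\Phi^{\otimes k}$ commutes with permutations and respects products. The induced algebra homomorphism, also written $\Phi$, is contractive on every level. It therefore maps $\overline R$ into the closure of $R_p(\R^d)$.

Let $b\in[\R^d]^N$ with $\|b\|\le2^{-N}t$. It has a preimage $w\in\V^{\otimes N}$ with $\|w\|\le2^{1-N}t$. Then $a=N^{-1}\Lambda w$ belongs to $[\V]^N$ and satisfies $\|a\|\le t$ and $\Phi a=b$. So $1+b$ lies in the closure of $R_p(\R^d)$. Lemma \ref{lem:inradius} with $r=1$, which holds for all admissible norms, gives $2^{-N}t\le C_{p,N}d^{-N\kappa(p,1,N)}$. Since $p<N$, we have $\kappa(p,1,N)>0$, and letting $d\to\infty$ gives a contradiction.
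\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:control}]
Here constants may depend on $f$ and $\xi$. The operator $a\mapsto f_a(y)$ depends continuously on $y$ in operator norm, and it is onto at $y=\xi$. By the open mapping theorem and its stability under small perturbations, there is $\delta>0$ with the following property. If $\|\zeta-\xi\|<\delta$ and $\|y-\zeta\|<\delta$, then some $a\in\g^N(\V)$ satisfies
\[
f_a(y)=\zeta-y,\qquad\|a\|\le C\|\zeta-y\| .
\]
The supremum norm and the Lipschitz constant of $f_a$ are at most $C\|a\|$. So its integral curve from $y$ is, at time $1$, within $C\|a\|^2$ of $\zeta$. After decreasing $\delta$, this error is at most $\frac14\|\zeta-y\|$, and $\|a\|\le1$.

This curve is the solution driven by $t\mapsto\exp(ta)$, whose increments have homogeneous norm at most $C(\|a\|(t-s))^{1/N}$. Apply Theorem \ref{thm:approx} to this path with $p=N$. Then apply the continuity in Theorem \ref{thm:LY} with an exponent $q$ satisfying $N<q<\min(\gamma,N+1)$. We obtain a polygonal path $x$ with
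\[
\|S_N(x)\|_{N\var}\le C\|\zeta-y\|^{1/N},
\]
which drives $y$ to a point $y'$ with $\|\zeta-y'\|\le\frac12\|\zeta-y\|$.

Start from $y=\xi$ and iterate. By Lemma \ref{lem:concat}, the resulting paths concatenate to a geometric $N$-rough path with $N$-variation at most $C\|\zeta-\xi\|^{1/N}$. The solution it drives is continuous and tends to $\zeta$ along the times $1-2^{-n}$. Hence $y_1=\zeta$.
\end{proof}

\end{document}
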